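\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\g}{\mathfrak g}
\newcommand{\E}{\mathcal E}
\newcommand{\Vir}{\mathrm{Vir}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}

\title[Weight modules with a finite-dimensional weight space]{Classification of weight modules with a finite-dimensional weight space over the twisted Heisenberg--Virasoro algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

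\begin{document}

\begin{abstract}
Lu and Zhao classified the irreducible modules over the twisted Heisenberg--Virasoro algebra whose weight spaces are all finite-dimensional. We drop irreducibility and require finiteness of a single weight space. Once its trivial quotients and submodules are removed, such a module is the direct sum of a module bounded above, a module bounded below, a uniformly bounded module, and copies of one exceptional irreducible module. The uniformly bounded summands correspond to the finite-dimensional modules over an explicit algebra, and they are given by a closed formula when $I(0)$ is invertible. We also determine all ways of putting the trivial modules back.
\end{abstract}

\maketitle

\section{Introduction}

We work over $\C$. The differential operators of order at most one on $\C[t,t^{-1}]$ form a perfect Lie algebra. Its universal central extension was found in \cite{A} and is the following algebra.

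\begin{definition}
The \textbf{twisted Heisenberg--Virasoro algebra} $\LL$ has a basis consisting of $x_n$, $I(n)$ $(n\in\Z)$ and central elements $C_D,C_{DI},C_I$, with
\begin{align*}
[x_n,x_m]&=(m-n)x_{n+m}+\delta_{n,-m}\tfrac{n^3-n}{12}C_D,\\
[x_n,I(m)]&=mI(n+m)+\delta_{n,-m}(n^2+n)C_{DI},\\
[I(n),I(m)]&=n\delta_{n,-m}C_I .
\end{align*}
\end{definition}

Lu and Zhao \cite{LZ} proved that an irreducible weight $\LL$-module with finite-dimensional weight spaces is a highest weight module, a lowest weight module or a module of the intermediate series. This extends Mathieu's theorem \cite{M} for the Virasoro algebra. Shen and Su \cite{SS}, following Mazorchuk and Zhao \cite{MZ}, showed that for an irreducible module one finite-dimensional weight space suffices. Among reducible modules, those of weight multiplicity one were listed by Liu and Jiang \cite{LJ}. For the Virasoro algebra, Martin and Piard treated multiplicity two \cite{MP3} and proved a splitting theorem for modules whose weight spaces are all finite-dimensional \cite{MP1}.

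Our purpose is to describe \emph{every} weight $\LL$-module that has \emph{one} finite-dimensional weight space. The module need not be irreducible, finitely generated or of finite length. The center may act arbitrarily, and $x_0$ may have Jordan blocks. The answer is Theorem \ref{main}. After removal of trivial quotients and submodules, the module becomes
\[
X^+\oplus X^-\oplus B\oplus V'(0,0;0)^{\oplus\kappa}.
\]
Here $X^+$ is bounded above, $X^-$ is bounded below, $B$ is uniformly bounded, $V'(0,0;0)=\C[t,t^{-1}]/\C$, and $\kappa$ is a cardinal. As far as we know, this is new for the Virasoro algebra as well. The summand $B$ is classified by finite-dimensional data, and the original module is recovered from two subspaces and one more cardinal. Like the highest and lowest weight modules in \cite{LZ}, the modules $X^\pm$ are not analysed further.

We use several ideas from earlier work. The cubic relation in Lemma \ref{key} comes from \cite{MZ}. The cover in Lemma \ref{cover} is that of Billig and Futorny \cite{BF}, in the form given by Xue and L\"u \cite{XL}; see also \cite{B,CLW}. The algebra $H$ of Section 4 is modelled on a centralizer introduced by G.~Liu and Y.~Zhao \cite{LiZ} for polynomial vector fields. The theorems of \cite{LZ} and \cite{SS} are not used, and they reappear as Corollary \ref{irr}.

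Here is the plan.

Section 2 fixes the notation and states the results that we quote.

Section 3 proves the splitting of a module with one finite-dimensional weight space.

Section 4 classifies the uniformly bounded summands by finite-dimensional modules over $H$.

Section 5 gives a closed formula for all uniformly bounded modules on which $I(0)$ is invertible.

Section 6 restores the trivial modules and states the main theorem.

\section{Basics}

Grade $\LL$ by $\deg x_n=\deg I(n)=n$, with $C_D,C_{DI},C_I$ in degree $0$, and put $\LL_\pm=\bigoplus_{\pm n>0}\LL_n$. For every $N$, the spaces $\LL_n$ with $|n|\ge N$ generate $\LL$. The $x_n$ and $C_D$ span the Virasoro algebra $\Vir$. There is an automorphism $\sigma$ of $\LL$ which changes the signs of $C_D,C_{DI},C_I$ and satisfies
\[
\sigma(x_n)=-x_{-n},\qquad \sigma(I(n))=I(-n)-2\delta_{n,0}C_{DI}.
\]

Fix $\alpha\in\C$ and order $\alpha+\Z$ in the obvious way. A \textbf{weight module} over $\LL$, or over a graded subalgebra containing $x_0$, will mean a module
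\[
V=\bigoplus_{\lambda\in\alpha+\Z}V_\lambda\qquad\text{such that $x_0-\lambda$ is nilpotent on $V_\lambda$.}
\]
A weight space $V_\lambda$ may be zero or infinite-dimensional. Any module on which $x_0$ is diagonalizable is a direct sum of such modules, one for each coset of $\Z$. We write $\nu$ for the endomorphism of $V$ equal to $x_0-\lambda$ on $V_\lambda$.

We call $V$ \textbf{bounded above} (resp.\ \textbf{below}) if $V_\lambda=0$ for $\lambda\gg0$ (resp.\ $\lambda\ll0$), and \textbf{uniformly bounded} if $\sup_\lambda\dim V_\lambda<\infty$. The dual $V^*=\bigoplus(V_\lambda)^*$ and the twist $V^\sigma$ are weight modules with weights in $-\alpha+\Z$.

An $\LL$-module $V$ is \textbf{trivial} if $\LL V=0$. For a weight module this means $V=V_0$, so an extension of trivial modules is trivial. Let $V^\LL$ be the space of invariants. We call $V$ \textbf{reduced} if $\LL V=V$ and $V^\LL=0$. The module
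\[
V^\red=\LL V/(\LL V)^\LL
\]
is always reduced, and it agrees with $V$ in every nonzero weight. If $\alpha\notin\Z$, or if some central element acts invertibly, then $V$ is itself reduced.

The module $V(\alpha,\beta;F)$ of the intermediate series has a basis $v_\lambda$ $(\lambda\in\alpha+\Z)$ with
\[
x_nv_\lambda=(\lambda+n\beta)v_{\lambda+n},\qquad I(n)v_\lambda=Fv_{\lambda+n},\qquad C_D=C_{DI}=C_I=0 .
\]
Its unique nontrivial irreducible subquotient is denoted by $V'(\alpha,\beta;F)$. We abbreviate $\Theta=V'(0,0;0)$. This module has a basis $\theta_k$ $(k\neq0)$ with $x_n\theta_k=k\theta_{n+k}$, where $\theta_0=0$. The map $\theta_k\mapsto\theta_{-k}$ and the pairing $\langle\theta_k,\theta_{-k}\rangle=k$ give $\Theta^\sigma\simeq\Theta\simeq\Theta^*$.

\begin{theorem}[\cite{M,MP2}]\label{mathieu}
A nontrivial irreducible uniformly bounded weight module over $\Vir$ is isomorphic to some $V'(\alpha,\beta;0)$.
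\end{theorem}

In particular a uniformly bounded $\LL$-module has finite length over $\Vir$, and $x_{-1}\colon V_\lambda\to V_{\lambda-1}$ is bijective for $\lambda\gg0$.

\begin{corollary}\label{triv}
If a weight $\LL$-module $V$ is bounded above and $\dim V_\lambda$ has a finite bound for $\lambda\ll0$, then $V$ is trivial.
\end{corollary}

\begin{proof}
Otherwise $V$ has an irreducible $\Vir$-subquotient with a nonzero weight. This is a highest weight module, so its weight spaces are finite-dimensional, and hence it is uniformly bounded. That contradicts Theorem \ref{mathieu}.
\end{proof}

The next result rests on an identity of Billig and Futorny \cite{BF}.

\begin{theorem}[{\cite[Corollary 4.4]{XL}}]\label{diff}
Let $N$ be a module over $\operatorname{span}\{x_n\mid n\ge-1\}$ on which $x_0$ is diagonalizable with eigenspaces of bounded dimension. Then there is $m$ such that $N$ is annihilated by
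\[
\Omega^{(m)}_{k,s}=\sum_{i=0}^m(-1)^i\binom mi x_{k+m-i}\,x_{s+i}\qquad\text{for all }k,s\ge-1 .
\]
\end{theorem}

Finally, since $\LL$ is a universal central extension \cite{A}, we have
\begin{equation}\label{closed}
H_1(\LL,\C)=H_2(\LL,\C)=0 .
\end{equation}

\section{Weight modules with one finite-dimensional weight space}

Throughout this section $V$ is a weight $\LL$-module. It has the submodules
\[
V^\pm=\{v\in V\mid \LL_{\pm n}v=0\text{ for all }n\gg0\}.
\]
Twisting by $\sigma$ turns a statement about $V^+$ into one about $V^-$. Note that $V^+\cap V^-=V^\LL$.

\begin{lemma}\label{above}
If $\dim V_\mu<\infty$ for some $\mu\in\alpha+\Z$, then $V^+$ is bounded above and $(V/V^+)^+=0$.
\end{lemma}

\begin{proof}
Choose $N'$ with $x_nV^+_\mu=0$ for $n\ge N'$.

\smallskip
\noindent\textbf{Claim.} \emph{Let $N\ge1$, $\lambda\ne0$ and $n=\lambda-\mu\ge\max(N',2N)$. If $w\in V^+_\lambda$ is killed by all $x_k$ with $k\ge N$, then $w=0$.}
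\smallskip

The vectors $x_{-n}w$ and $x_{-N}x_{N-n}w$ lie in $V^+_\mu$, so $x_n$ kills both. Also $x_nx_{N-n}w=(N-2n)x_Nw=0$. Therefore
\[
x_nx_{-n}w=0,\qquad 0=x_nx_{-N}x_{N-n}w=-(n+N)x_{n-N}x_{N-n}w .
\]
This says that $\bigl(-2x_0+\frac{k^2-1}{12}C_D\bigr)w=0$ for $k=n$ and for $k=n-N$. Hence $x_0w=0$, and the Claim follows.

Now suppose that $0\ne v\in V^+_\lambda$, where $\lambda-\mu\ge\max(N',2)$ and $0\notin\lambda+\Z_{\ge0}$. For some $N$ the ideal $\bigoplus_{k\ge N}\LL_k$ of $\LL_+$ kills $v$, and so it kills $U(\LL_+)v$. By the Claim, $U(\LL_+)v$ has a largest weight. A nonzero vector of that weight contradicts the Claim with $N=1$. Thus $V^+$ is bounded above.

If $v\in V_\lambda$ maps into $(V/V^+)^+$, then $\LL_nv\subset V^+_{\lambda+n}=0$ for $n\gg0$, so $v\in V^+$.
\end{proof}

\begin{lemma}\label{two}
If $V^+=0$, then $\dim V_\lambda\le2\dim V_{\mu-1}+\dim V_\mu$ whenever $\lambda<\mu-1$.
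\end{lemma}

\begin{proof}
Let $n=\mu-1-\lambda$. The subalgebra generated by $x_n,I(n),x_{n+1}$ contains $\LL_k$ for all $k\gg0$. So these three operators have no common kernel in $V_\lambda$.
\end{proof}

The next lemma leads from one finite-dimensional weight space to two adjacent ones. Its hypothesis holds on a subspace of $V_{\mu-1}$ of codimension at most $5\dim V_\mu$.

\begin{lemma}\label{key}
Let $v\in V_{\mu-1}$ be annihilated by
\[
x_1,\qquad I(1),\qquad x_{-1}x_2,\qquad I(-1)x_2,\qquad x_1x_{-2}x_2 .
\]
\begin{enumerate}
\item[(a)] If $\mu\ne0,1$, then $v\in V^+$.
\item[(b)] If $\mu=0$, there is a homomorphism $\Theta\to V$ sending $\theta_1$ to $x_2v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $w=x_2v$. Repeated brackets with $x_1$ give
\begin{equation}\label{e1}
I(n+1)v=0,\qquad x_{n+2}v=\tfrac1{n!}x_1^nw\qquad(n\ge0).
\end{equation}
Hence $[x_2,x_3]v=x_5v$ reads $(x_1^3-6x_2x_1+6x_3)w=0$. Apply $x_{-1}$ to this once, twice and three times. Since $x_{-1}$ kills $\C[x_0]w$, we obtain, up to nonzero scalars,
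\begin{equation}\label{e2}
(x_1^2-2x_2)(x_0-2)w=0,\quad x_1(x_0-1)(x_0-2)w=0,\quad x_0(x_0-1)(x_0-2)w=0 .
\end{equation}
The middle equation says $(x_0-2)(x_0-3)x_1w=0$, and $x_1w\in V_{\mu+2}$. If $\mu\ne0,1$, then $x_1w=0$, and (a) follows from \eqref{e1}.

Let $\mu=0$. The last equation in \eqref{e2} gives $x_0w=w$. We construct vectors $w_k\in V_k$ with $w_0=0$, $w_1=w$ and
\begin{equation}\label{e3}
x_nw_k=kw_{n+k}\qquad(n,k\in\Z).
\end{equation}

\emph{Step 1: $k\ge1$, $n\ge-1$.} For $k,j\ge1$ put
\[
w_k=\frac{x_1^{k-1}w}{(k-1)!},\qquad u_j=\frac{(-1)^jx_{-1}^{j-1}v}{(j-1)!}.
\]
Then $x_{\pm1}w_k=kw_{k\pm1}$ for $k\ge1$. We have
\begin{equation}\label{e4}
x_nu_j=-jw_{n-j}\qquad(n\ge j\ge1).
\end{equation}
Indeed, the case $j=1$ is \eqref{e1} together with $x_1v=0$, and for $n\ge j+1$ the induction step is
\[
-jx_nu_{j+1}=x_{-1}x_nu_j-(n+1)x_{n-1}u_j=j(j+1)w_{n-j-1}.
\]
Applying $[x_n,x_{n+1}]=x_{2n+1}$ to $u_n$ and using \eqref{e4}, we get $x_nw_1=w_{n+1}$ for $n\ge1$. So \eqref{e3} holds for $k=1$, $n\ge-1$. The identity
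\begin{equation}\label{e5}
kx_nw_{k+1}=x_1x_nw_k-(n-1)x_{n+1}w_k
\end{equation}
extends it to all $k\ge1$, $n\ge-1$.

\emph{Step 2: $k\ge1$ or $n\le1$.} Step 1 used only $x_1v=x_{-1}x_2v=0$. The vector $-w$ satisfies these two conditions in $V^\sigma$. There the role of $u_j$ is played by $w_j$, and we let $w_{-k}$ be the vector playing the role of $w_k$. Thus $w_{-1}=x_{-2}w$. Step 1 for $V^\sigma$, including \eqref{e4}, gives \eqref{e3} for $k\le-1$, $n\le1$, and also for $k=1$, $n\le-1$. Now \eqref{e5} gives \eqref{e3} for $k\ge1$ and all $n$.

\emph{Step 3: the remaining cases.} By Step 2,
\[
y:=x_2w_{-1}=x_2x_{-2}w=-w+\tfrac12C_Dw,\qquad x_3w_{-2}=x_3x_{-3}w=-2w+2C_Dw .
\]
On the other hand $w_{-2}=-x_{-1}w_{-1}$ and $x_3w_{-1}=x_1y$, whence $x_3w_{-2}=-x_{-1}x_1y+4y=2y$. Comparing the two values gives $C_Dw=0$ and $x_2w_{-1}=-w_1$. Since $x_1w_{-1}=0$, we get $x_{n+2}w_{-1}=-x_1^nw_1/n!=-w_{n+1}$ for $n\ge0$. So \eqref{e3} holds for $k=-1$ and all $n$. The $\sigma$-twist of \eqref{e5} extends it to all $k\le-1$.

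\emph{Step 4: the Heisenberg part.} For $n\ge1$ we have $I(n)w=x_2I(n)v-nI(n+2)v=0$, and $I(-1)w=0$ by hypothesis. Brackets with $x_{-1}$ now give $I(n)w=0$ for all $n$, so $C_Iw=0$. Moreover $I(1)w_{-1}=-I(-1)w=0$ and $x_1w_{-1}=0$. Hence
\[
0=I(2)w_{-1}=-[x_{-2},I(2)]w=-2C_{DI}w .
\]
The ideal spanned by the $I(n)$, $C_{DI}$ and $C_I$ therefore kills $w$, and so it kills $U(\LL)w$. Thus $\theta_k\mapsto w_k$ is a homomorphism.
\end{proof}

\begin{lemma}\label{half}
Let $V$ be reduced with $\dim V_\mu<\infty$. Assume either that $\mu\ne0,1$, or that $\mu=0$ and both $x_2V_{-1}$ and $x_{-2}V_1$ are finite-dimensional. Then $V=V^+\oplus K$ for a submodule $K$ with $\sup_{\lambda\le\mu}\dim K_\lambda<\infty$.
\end{lemma}

\begin{proof}
The space $V^+_{\mu-1}$ has finite codimension in $V_{\mu-1}$. For $\mu\neq0,1$ this is Lemma \ref{key}(a). For $\mu=0$ it holds because $x_1,x_2,I(1)$ generate $\LL_+$ and have finite rank on $V_{-1}$. Lemmas \ref{above} and \ref{two} now give
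\begin{equation}\label{e6}
\sup_{\lambda\le\mu}\dim(V/V^+)_\lambda<\infty .
\end{equation}

Let $D=(V^*)^\sigma$. Then $D_\lambda=(V_\lambda)^*$, and $x_n$ acts on $D$ as the transpose of $x_{-n}$. So $D$ satisfies the same finiteness assumptions as $V$, and \eqref{e6} holds for $D$. Let $K\subset V$ be the annihilator of $D^+$. Since $K_\lambda$ embeds in the dual of $(D/D^+)_\lambda$, its dimension is bounded for $\lambda\le\mu$. Since $D^+$ is bounded above, so is $V/K$.

Both $V^+\cap K$ and $V/(V^++K)$ are therefore bounded above, with weight spaces of bounded dimension for $\lambda\le\mu$. They are trivial by Corollary \ref{triv}, and they vanish because $V$ is reduced.
\end{proof}

\begin{lemma}\label{zero}
Let $\alpha\in\Z$ and $\dim V_0<\infty$. Then $V=S\oplus M$, where $S$ is a direct sum of copies of $\Theta$, and $x_2M_{-1}$ and $x_{-2}M_1$ are finite-dimensional.
\end{lemma}

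\begin{proof}
Let $\Sigma$ be the sum of all submodules isomorphic to $\Theta$. Let $R$ be the intersection of the kernels of all homomorphisms $V\to\Theta$.

Apply Lemma \ref{key}(b) to $V^*$. For all $\varphi$ in a subspace of finite codimension of $(V_1)^*$, the functional $\varphi\circ x_2$ on $V_{-1}$ lies in the image of a homomorphism $\Theta\to V^*$. It then factors through a homomorphism $V\to\Theta^*\simeq\Theta$, so it vanishes on $R_{-1}$. Hence $x_2R_{-1}$ is finite-dimensional. As $x_2$ is injective on $\Sigma_{-1}$, the module $\Sigma\cap R$ has finite length.

Write $\Sigma=(\Sigma\cap R)\oplus S$. The module $V/R$ embeds in $\Theta\otimes\Hom_\LL(V,\Theta)^*$, so it is semisimple, and $S$ embeds in $V/R$. Thus there is a retraction $V\to S$, and $V=S\oplus M$. The module $\Sigma\cap M\simeq\Sigma/S$ has finite length. By Lemma \ref{key}(b), $x_2$ maps a subspace of finite codimension of $M_{-1}$ into $(\Sigma\cap M)_1$. So $\dim x_2M_{-1}<\infty$. The same argument for $M^\sigma$ gives $\dim x_{-2}M_1<\infty$.
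\end{proof}

\begin{theorem}\label{split}
Let $V$ be a reduced weight $\LL$-module with $\dim V_\mu<\infty$ for some $\mu\in\alpha+\Z$. Then
\[
V=V^+\oplus V^-\oplus B\oplus S,
\]
where $V^+$ is bounded above, $V^-$ is bounded below, $B$ is uniformly bounded, and $S$ is a direct sum of copies of $\Theta$. If $\mu\ne0$, one can take $S=0$.
\end{theorem}

\begin{proof}
If $\mu=1$, replace $V$ by $V^\sigma$. If $\mu=0$, split off $S$ by Lemma \ref{zero}, and note that $S^\pm=0$. In every case Lemma \ref{half} then applies and gives $V=V^+\oplus K$.

Choose $\mu'\le\mu$ with $\mu'\ne0,-1$. The module $K$ is reduced and $\dim K_{\mu'}<\infty$. Lemma \ref{half} for $K^\sigma$ gives $K=K^-\oplus B$, with $\dim B_\lambda$ bounded for $\lambda\ge\mu'$. It is also bounded for $\lambda\le\mu$, since $B\subset K$. Finally $K^-=V^-$, because $V^+\cap V^-=0$. The assertions on $V^\pm$ follow from Lemma \ref{above}.
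\end{proof}

\section{Uniformly bounded weight modules}

We now show that a reduced uniformly bounded module is determined by one weight space of large weight, and we find which spaces occur. Consider the subalgebra
\[
\g=\operatorname{span}\{x_{n-1},\,I(n)\mid n\ge0\}\subset\LL,
\]
and put $e=x_{-1}$. Let $H$ be the centralizer of $e$ and $x_0$ in $U(\g)$. As $\ad e$ is locally nilpotent, we can form the Ore localization $U_e=U(\g)[e^{-1}]$. The next lemma is the analogue for $\g$ of a decomposition in \cite{LiZ}.

\begin{lemma}\label{H}
The degree zero part of $U(\g)$ is the polynomial ring $H[x_0]$, and $U_e=\bigoplus_{k\in\Z}e^kH[x_0]$. The algebra $H$ is generated by the four elements
\begin{equation}\label{gens}
I(0),\qquad I(1)e-x_0I(0),\qquad x_1e-x_0^2+x_0,\qquad x_2e^2-3x_0x_1e+2x_0^3-2x_0 .
\end{equation}
\end{lemma}

\begin{proof}
The algebra $U_e$ is spanned by products $pe^k$, where $k\in\Z$ and $p$ is a monomial in the $x_n,I(n)$ with $n\ge0$. In degree zero we have $k=\deg p\ge0$, so $(U_e)_0=U(\g)_0$.

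Let $\tau(u)=eue^{-1}$ on $U(\g)_0$. Since $(\tau-1)^ju=(\ad e)^j(u)e^{-j}$, the operator $\log\tau$ is a locally nilpotent derivation with kernel $H$. It sends the central element $x_0$ of $U(\g)_0$ to $1$. Taylor's formula gives $U(\g)_0=H[x_0]$.

One checks directly that $\tau$ fixes the elements \eqref{gens}. Let $H'\subset H$ be the subalgebra they generate. Then $\bigoplus e^kH'[x_0]$ is a subalgebra containing $e^{-1}$ and the generators $e,x_1,x_2,I(1)$ of $\g$. So it equals $U_e$, and $H'=H$.
\end{proof}

Let $\mathcal H$ be the category of finite-dimensional modules over the polynomial ring $H[\nu]$ on which $\nu$ is nilpotent.

Suppose that $M$ is a uniformly bounded weight $\g$-module and that $e\colon M_\lambda\to M_{\lambda-1}$ is bijective for $\lambda\gg0$. These maps commute with $H$ and $\nu$. They identify all $M_\lambda$ with $\lambda\gg0$ with a single object of $\mathcal H$, which we call $\E(M)$. It depends only on the action of $\g$ in large weights. In particular $\E$ is an exact functor on uniformly bounded $\LL$-modules. By Corollary \ref{triv}, it vanishes exactly on the trivial ones.

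\begin{lemma}\label{sub}
Let $V$ be a uniformly bounded $\LL$-module. Every subobject of $\E(V)$ equals $\E(V')$ for some $\LL$-submodule $V'\subset V$.
\end{lemma}

\begin{proof}
A subobject is a family of $H[x_0]$-submodules $W_\lambda\subset V_\lambda$, $\lambda\gg0$, with $eW_\lambda=W_{\lambda-1}$. If $u\in\g$ has degree $n\ge0$, then $uW_\lambda=ue^nW_{\lambda+n}\subset W_{\lambda+n}$.

We show that $x_{-2}$ also preserves $W$ in large weights. Let $\varphi\colon W_\lambda\to V_{\lambda-2}/W_{\lambda-2}$ be induced by $x_{-2}$. It commutes with $x_3$ and $x_6$, because $[x_3,x_{-2}]$ and $[x_6,x_{-2}]$ lie in $\g$. Suppose that $\varphi\neq0$ for infinitely many large $\lambda$.

A $\Vir$-composition series $(V^i)$ of $V$ induces filtrations of $W$ and $V/W$. The dimension of $W_\lambda\cap V^i$ is eventually constant, since $e$ is injective. So in large weights each factor of these filtrations is zero or agrees with some $V(\alpha,\beta;0)$. Take the least $i$ such that $\varphi$ is nonzero on $W_\lambda\cap V^i$ for infinitely many large $\lambda$. Then take the least $j$ such that these images lie in the image of $V^j$ for all large $\lambda$. We obtain a map $v_\lambda\mapsto c_\lambda v'_{\lambda-2}$ between two factors, with infinitely many $c_\lambda\neq0$ and
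\[
(\lambda+n\beta)c_{\lambda+n}=(\lambda-2+n\beta')c_\lambda\qquad(n=3,6;\ \lambda\gg0).
\]
Computing $c_{\lambda+6}$ in two ways yields the polynomial identity
\[
(\lambda-2+3\beta')(\lambda+1+3\beta')(\lambda+6\beta)=(\lambda+3\beta)(\lambda+3+3\beta)(\lambda-2+6\beta').
\]
The coefficients of $\lambda^2$ differ by $2$, a contradiction.

Since $\g$ and $x_{-2}$ generate $\LL$, every homogeneous element of $\LL$ preserves $W$ in large weights. Choose $\lambda_0$ so that $\LL_0$ and the generators $x_{-1},x_{-2},I(-1)$ of $\LL_-$ preserve $W$ whenever the target weight is at least $\lambda_0$. The space $W'=\bigoplus_{\lambda\ge\lambda_0}W_\lambda$ is stable under $\LL_0+\LL_+$. So $V'=U(\LL_-)W'$ is a submodule, and $V'_\lambda=W_\lambda$ for $\lambda\ge\lambda_0$.
\end{proof}

\begin{lemma}\label{weyl}
Let $M$ be a uniformly bounded weight $\g$-module with an operator $z$ such that $[e,z]=1$ and $[x_0,z]=z$. Then $x_0-ze$ has only finitely many eigenvalues on $M$. Both $z$ and $e$ are bijective between consecutive weight spaces of large weight.
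\end{lemma}

\begin{proof}
The operator $x_0-ze$ commutes with $z$ and $e$, so its generalized eigenspaces are graded modules over the Weyl algebra. That algebra has no nonzero finite-dimensional module. Hence the set of weights of each nonzero generalized eigenspace contains a half-line. Uniform boundedness allows only finitely many of them. Consequently $ze$ and $ez=ze+1$ are invertible on $M_\lambda$ for $\lambda\gg0$.
\end{proof}

\begin{lemma}\label{cover}
Every $E\in\mathcal H$ is a quotient of $\E(J)$ for a uniformly bounded $\LL$-module $J$ with the following properties: $C_D,C_{DI},C_I$ act as zero, and $J$ has a finite filtration with factors of the form $V(\alpha,\beta;F)$.
\end{lemma}

\begin{proof}
Let $x_0$ act on $E$ as $\alpha+\nu$, and put $N=U_e\otimes_{H[x_0]}E=\bigoplus_ke^kE$. This is a uniformly bounded $\g$-module on which $e$ is bijective, and $\E(N)=E$.

\emph{Step 1: a recursion.} Write a homogeneous element of $U(\g)$ as $e^kp(x_0)$ with $p\in H[x_0]$. It kills $N$ if the coefficients of $p$ kill $E$, and for $\nu=0$ the converse holds. So Theorem \ref{diff}, applied with $\nu$ replaced by $0$, gives $m$ with $\Omega^{(m)}_{k,s}N=0$ for all $k,s\ge-1$. Next,
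\[
\tfrac12[\Omega^{(m)}_{k,s},I(2)]-[\Omega^{(m)}_{k,s+1},I(1)]=\sum_{i=0}^{m+1}(-1)^i\binom{m+1}iI(k+m+2-i)\,x_{s+i},
\]
and $\Omega^{(m+1)}_{k,s}=\Omega^{(m)}_{k+1,s}-\Omega^{(m)}_{k,s+1}$. Make $\g$ a $\C[t]$-module by $tx_n=x_{n+1}$, $tI(n)=I(n+1)$. After increasing $m$ by one, we have
\begin{equation}\label{rec}
\sum_{i=0}^m(-1)^i\binom mi(t^{m-i}u)\,x_{i-1}v=0\qquad(u\in\g,\ v\in N).
\end{equation}

\emph{Step 2: the cover.} Let $\g$ act on $\C[t]$ by $x_n\mapsto t^{n+1}\frac d{dt}$, $I(n)\mapsto0$. Then $\Hom(\C[t],N)$ is a $\g$-module. The operator $(z\varphi)(f)=\varphi(tf)$ on it satisfies $[x_n,z]=z^{n+1}$ and $[I(n),z]=0$. Let $\widehat N$ be the span of the maps
\[
\psi(u,v)\colon f\mapsto(fu)v\qquad(u\in\g,\ v\in N).
\]
For $y\in\g$ we have $y\psi(u,v)=\psi([y,u],v)+\psi(u,yv)$, and also $z\psi(u,v)=\psi(tu,v)$. So $\widehat N$ is a weight $\g$-module stable under $z$. The map $\varphi\mapsto\varphi(1)$ is a homomorphism of $\widehat N$ onto $N$.

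By \eqref{rec} and $eN=N$, we have $\psi(t^mu,N)\subset\sum_{j<m}\psi(t^ju,N)$. Hence $\dim\widehat N_\lambda\le2m\dim E$, and Lemma \ref{weyl} applies to $\widehat N$. In particular $\E(\widehat N)$ is defined and maps onto $E$.

\emph{Step 3: extension to $\LL$.} For $j\ge0$ define operators on $\widehat N$ by
\[
\xi_j=\sum_{i=0}^j\binom ji(-z)^{j-i}x_{i-1},\qquad\eta_j=\sum_{i=0}^j\binom ji(-z)^{j-i}I(i).
\]
Binomial inversion gives
\[
x_n=\sum_j\binom{n+1}jz^{n+1-j}\xi_j\quad(n\ge-1),\qquad I(n)=\sum_j\binom njz^{n-j}\eta_j\quad(n\ge0).
\]
Apart from $\xi_0=e$, all the $\xi_j,\eta_j$ commute with both $z$ and $e$. Since $\xi_1=x_0-ze$, we get $[\xi_1,\xi_j]=(j-1)\xi_j$ for $j\ge1$, and $[\xi_1,\eta_j]=j\eta_j$. By Lemma \ref{weyl}, almost all $\xi_j$ and $\eta_j$ vanish.

Fix $\lambda_0\gg0$. On $Z=\widehat N_{\lambda_0}$ we have the operators $\bar\xi_j=z^{1-j}\xi_j$ and $\bar\eta_j=z^{-j}\eta_j$. For $w\in Z$ and $k\ge1$, the elements of $\g$ act by
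\begin{equation}\label{jet}
x_nz^kw=z^{n+k}\Bigl(k+\sum_j\binom{n+1}j\bar\xi_j\Bigr)w,\qquad I(n)z^kw=z^{n+k}\sum_j\binom nj\bar\eta_jw .
\end{equation}
The coefficients are polynomials in $n$ and $k$. The commutation relations are therefore polynomial identities in the indices, and they hold for all positive indices. So \eqref{jet}, for all $n,k\in\Z$, defines an $\LL$-module $J=\C[z,z^{-1}]\otimes Z$ with $C_D=C_{DI}=C_I=0$. By construction $\E(J)\simeq\E(\widehat N)$.

The operators $\bar\xi_0,\bar\xi_1,\bar\eta_0$ commute, and all the others raise the eigenvalues of $\bar\xi_1$ by positive integers. Hence they can be triangularized simultaneously. On a one-dimensional factor we have $\bar\xi_1=\beta$, $\bar\xi_0=\lambda_0-\beta$, $\bar\eta_0=F$, and the rest vanish. There \eqref{jet} is the action on $V(\alpha,\beta;F)$.
\end{proof}

\begin{theorem}\label{equiv}
For every $\alpha\in\C$, the functor $\E$ is an equivalence from the category of reduced uniformly bounded $\LL$-modules with weights in $\alpha+\Z$ to $\mathcal H$. On such a module $C_D=C_{DI}=C_I=0$, and $x_0$ is diagonalizable if and only if $\nu$ vanishes on the corresponding object of $\mathcal H$. The irreducible modules in this category are the $V'(\alpha,\beta;F)$.
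\end{theorem}

\begin{proof}
Let $V,V'$ be reduced and uniformly bounded. If $f\colon V\to V'$ has $\E(f)=0$, then its image is trivial, so $f=0$.

Given a morphism $\E(V)\to\E(V')$, its graph is $\E(\Gamma)$ for a submodule $\Gamma\subset V\oplus V'$, by Lemma \ref{sub}. The kernel of $\Gamma\to V$ is a trivial submodule of $V'$, and the cokernel is a trivial quotient of $V$. Both vanish, so $\Gamma$ is the graph of a homomorphism. Thus $\E$ is fully faithful.

By Lemmas \ref{cover} and \ref{sub}, every object of $\mathcal H$ has the form $\E((J/J')^\red)$. This proves the equivalence. It also shows that every module in the category is a subquotient of some $J$, which gives the statements on $C_D,C_{DI},C_I$ and on irreducible modules. The statement on $x_0$ follows from faithfulness, applied to the endomorphism $\nu$.
\end{proof}

We denote by $B_\alpha(E)$ the reduced uniformly bounded module corresponding to $E\in\mathcal H$. By Theorem \ref{mathieu}, its weight spaces of nonzero weight all have dimension $\dim E$.

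\section{Uniformly bounded weight modules with $I(0)$ invertible}

When $I(0)$ is invertible, the operator $z=I(0)^{-1}I(1)$ satisfies $[e,z]=1$. We can then expand in powers of $t-z$ on the module itself, without passing to a cover. The coefficients of the expansion satisfy quadratic relations.

Let $A$ be the associative algebra with generators $a_i$ $(i\ge1)$, $b_j$ $(j\ge2)$ and relations
\begin{equation}\label{A}
\begin{aligned}
{}[b_i,b_j]&=0,\\
[a_i,b_j]&=j\,(b_{i+j-1}-b_ib_{j-1}),\\
[a_i,a_j]&=(j-i)a_{i+j-1}+i\,b_ja_{i-1}-j\,b_ia_{j-1}
\end{aligned}
\end{equation}
for $i,j\ge1$, where $a_0=0$, $b_0=1$, $b_1=0$. It is graded by $\deg a_j=j-1$, $\deg b_j=j$, and $[a_1,c]=(\deg c)\,c$ for homogeneous $c$. So almost all generators act as zero on any given finite-dimensional $A$-module.

Define linear maps $f\mapsto X[f]$ and $f\mapsto I[f]$ from $\C[t]$ to $\g$ by $X[t^{n+1}]=x_n$ and $I[t^n]=I(n)$.

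\begin{lemma}\label{taylor}
Let $e,z,F$ be operators on a vector space such that $[e,z]=1$, and $F$ is invertible and commutes with $e$ and $z$. Then the formulas
\begin{equation}\label{tay}
X[f]=\sum_{j\ge0}\frac{f^{(j)}(z)}{j!}(b_je+a_j),\qquad I[f]=F\sum_{j\ge0}\frac{f^{(j)}(z)}{j!}\,b_j
\end{equation}
give a bijection between the actions of $A$ commuting with $e,z,F$ and the actions of $\g$ with $x_{-1}=e$, $I(0)=F$, $I(1)=Fz$.
\end{lemma}

\begin{proof}
Put $b(f)=F^{-1}I[f]$ and $a(f)=X[f]-b(f)e$. The three normalizations become $a(1)=0$, $b(1)=1$, $b(t)=z$. Substitute $X[f]=a(f)+b(f)e$ into the relations of $\g$. They are equivalent to the centrality of $F$ together with
\begin{equation}\label{r1}
[e,a(f)]=a(f'),\qquad[e,b(f)]=b(f')
\end{equation}
and
\begin{equation}\label{r2}
\begin{aligned}
{}[b(f),b(g)]&=0,\\
[a(f),b(g)]&=b(fg')-b(f)b(g'),\\
[a(f),a(g)]&=a(fg'-gf')+b(g)a(f')-b(f)a(g').
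\end{aligned}
\end{equation}

Suppose that these hold. Taking $g=t$ in the first two lines of \eqref{r2} shows that $a(f)$ and $b(f)$ commute with $z$. Extend $a$ and $b$ to $\C[z][t]$ by $\C[z]$-linearity. Then \eqref{r2} remains true, with $'$ the derivative in $t$. Set
\[
a_j=a\bigl((t-z)^j\bigr),\qquad b_j=b\bigl((t-z)^j\bigr).
\]
These operators commute with $e$, by \eqref{r1}. By Taylor's formula they are the unique operators satisfying \eqref{tay}. For $f=(t-z)^i$ and $g=(t-z)^j$, the relations \eqref{r2} become \eqref{A}; they are automatic when $i=0$ or $j=0$.

Conversely, start from an action of $A$ and define $X[f]$, $I[f]$ by \eqref{tay}. Then the normalizations and \eqref{r1} are clear. The relations \eqref{r2} follow from \eqref{A}, because the $(t-z)^j$ form a $\C[z]$-basis of $\C[z][t]$.
\end{proof}

Let $\mathcal A$ be the category of finite-dimensional modules over $A\otimes\C[F,F^{-1},\nu]$ on which $\nu$ is nilpotent. For $Y\in\mathcal A$ put $V(\alpha;Y)=\bigoplus_{\lambda\in\alpha+\Z}v_\lambda\otimes Y$. Let $C_D,C_{DI},C_I$ act as zero, and for $n\in\Z$ set
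\begin{equation}\label{formula}
\begin{aligned}
x_n(v_\lambda\otimes y)&=v_{\lambda+n}\otimes\sum_{j\ge0}\binom{n+1}j\bigl(b_j(\lambda+\nu-a_1)+a_j\bigr)y,\\
I(n)(v_\lambda\otimes y)&=v_{\lambda+n}\otimes F\sum_{j\ge0}\binom njb_j\,y .
\end{aligned}
\end{equation}
For $\dim Y=1$ this is $V(\alpha,\beta;F)$ with $\beta=a_1$.

\begin{theorem}\label{closedform}
The formulas \eqref{formula} define an $\LL$-module. The functor $Y\mapsto V(\alpha;Y)$ is an equivalence from $\mathcal A$ to the category of uniformly bounded $\LL$-modules with weights in $\alpha+\Z$ on which $I(0)$ is invertible.
\end{theorem}

\begin{proof}
On $V(\alpha;Y)$ define
\[
z(v_\lambda\otimes y)=v_{\lambda+1}\otimes y,\qquad e(v_\lambda\otimes y)=v_{\lambda-1}\otimes(\lambda+\nu-a_1)y .
\]
Let $c\in A$ of degree $d$ send $v_\lambda\otimes y$ to $v_{\lambda+d}\otimes cy$. Then $[e,z]=1$, and the action of $A$ commutes with $e,z,F$. Lemma \ref{taylor} produces an action of $\g$, which is given by \eqref{formula}. As the coefficients are polynomial in $n$, the commutation relations hold for all integers. Here $x_0=\lambda+\nu$ on $v_\lambda\otimes Y$, and $I(0)=F$, $I(1)=Fz$.

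An $\LL$-homomorphism $V(\alpha;Y)\to V(\alpha;Y')$ preserves weights and commutes with $z$, so it has the form $1\otimes\varphi$. It commutes with $\nu$ and $F$. It also commutes with $A$, since Lemma \ref{taylor} expresses the generators through $z$, $F^{-1}$ and $\g$. Thus the functor is fully faithful.

Let $V$ be uniformly bounded with $F=I(0)$ invertible, and put $z=F^{-1}I(1)$. Lemma \ref{taylor} gives a graded action of $A$ on $V$, with $a_1=x_0-ze$. By Lemma \ref{weyl} there is $\lambda_0$ such that $z\colon V_\lambda\to V_{\lambda+1}$ is bijective for $\lambda\ge\lambda_0$. Let $c\in A$ of degree $d$ act on $Y=V_{\lambda_0}$ as $z^{-d}c$. Then $Y\in\mathcal A$. The map $v_{\lambda_0+k}\otimes y\mapsto z^ky$ identifies the actions of $\g$ on $V(\alpha;Y)$ and on $V$ in large weights. So $\E(V(\alpha;Y))\simeq\E(V)$. Both modules are reduced, and Theorem \ref{equiv} gives $V\simeq V(\alpha;Y)$.
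\end{proof}

As an illustration we determine the modules of weight multiplicity two. The answer may be compared with the longer list for $\Vir$ in \cite{MP3}; see \cite{LY} for the parallel problem over the conformal algebra.

\begin{corollary}
For $F\ne0$, the space $\Ext^1_\LL\bigl(V(\alpha,\beta;F),V(\alpha,\beta+\delta;F)\bigr)$ has dimension $3$, $1$, $2$ for $\delta=0,1,2$ respectively. It vanishes for all other $\delta\in\C$.
\end{corollary}

\begin{proof}
We count extensions of one-dimensional objects of $\mathcal A$. If $\delta=0$, all generators of positive degree act as zero, and the off-diagonal entries of $a_1,F,\nu$ are arbitrary.

If $\delta\ne0$, diagonalize $a_1$. Only generators of degree $\delta$ can have an off-diagonal entry. For $\delta=1$ this leaves $a_2$, and for $\delta=2$ it leaves $a_3$ and $b_2$. The relations \eqref{A} of degree at most $2$ put no condition on these entries. For an integer $\delta\ge3$, the relation for $[a_2,b_{\delta-1}]$ forces $b_\delta=0$, and then the relation for $[a_2,a_\delta]$ forces $a_{\delta+1}=0$.
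\end{proof}

\section{Classification of weight modules over $\LL$ with a finite-dimensional weight space}

It remains to recover $V$ from $V^\red$. This matters only for $\alpha\in\Z$.

\begin{lemma}\label{glue}
Let $\alpha\in\Z$ and let $X$ be a reduced weight module. The isomorphism classes of weight modules $V$ with $V^\red\simeq X$ correspond bijectively to the $\Aut(X)$-orbits of triples $(P,Q,d)$, where $P\subset H_1(\LL,X)$ and $Q\subset H^1(\LL,X)$ are subspaces and $d$ is a cardinal. One has
\[
\dim V_0=\dim X_0+\operatorname{codim}P+\dim Q+d .
\]
\end{lemma}

\begin{proof}
For a trivial module $K$ and any module $M$ we have
\[
\Ext^1_\LL(M,K)=\Hom(H_1(\LL,M),K),\qquad\Ext^1_\LL(K,M)=\Hom(K,H^1(\LL,M)).
\]
If $M$ is a weight module, so are all these extensions. By \eqref{closed}, $H^1(\LL,K)=H^2(\LL,K)=0$.

We classify modules $V$ together with an isomorphism $V^\red\simeq X$. The module $M=\LL V$ fits into a sequence $0\to K\to M\to X\to0$ with $K$ trivial. Its class is a map $f\colon H_1(\LL,X)\to K$. In any such sequence $M^\LL=K$, and the homology sequence shows that $\LL M=M$ exactly when $f$ is onto. So the possible $M\to X$ correspond to the subspaces $P=\ker f$.

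The cohomology sequence gives $H^1(\LL,M)\simeq H^1(\LL,X)$. Thus the extension $0\to M\to V\to K'\to0$, with $K'$ trivial, is given by a linear map $g\colon K'\to H^1(\LL,X)$. Every $g$ yields a module with $\LL V=M$. Up to isomorphism of $K'$, the map $g$ is determined by its image $Q$ and by $d=\dim\ker g$. Forgetting the isomorphism $V^\red\simeq X$ amounts to passing to $\Aut(X)$-orbits.
\end{proof}

This lemma and Theorems \ref{split}, \ref{equiv} and \ref{closedform} together give our main theorem.

\begin{theorem}\label{main}
Let $V=\bigoplus_{\lambda\in\alpha+\Z}V_\lambda$ be any weight $\LL$-module such that $\dim V_\mu<\infty$ for at least one $\mu\in\alpha+\Z$.
\begin{enumerate}
\item[(1)] There is an isomorphism
\[
V^\red\simeq X^+\oplus X^-\oplus B_\alpha(E)\oplus\Theta^{\oplus\kappa}.
\]
Here $X^+$ is reduced and bounded above, $X^-$ is reduced and bounded below, $E\in\mathcal H$, and $\kappa$ is a cardinal. If $\alpha\notin\Z$, then $\kappa=0$. If $\alpha\in\Z$, we require that $\E(\Theta)$ is not a direct summand of $E$. The data $X^+,X^-,E,\kappa$ are then unique up to isomorphism, and $\kappa$ is finite if $\mu\ne0$.
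\item[(2)] If $\alpha\notin\Z$, then $V=V^\red$. If $\alpha\in\Z$, a complete set of invariants of $V$ consists of $X^+,X^-,E,\kappa$ and the orbit of the triple $(P,Q,d)$ of Lemma \ref{glue}. All such data occur, subject only to one of the resulting weight spaces being finite-dimensional.
\item[(3)] If $I(0)$ is invertible on $V$, then $V\simeq X^+\oplus X^-\oplus V(\alpha;Y)$, with the action \eqref{formula} on the last summand, for some $Y\in\mathcal A$ that is unique up to isomorphism. If one of $C_D,C_{DI},C_I$ is invertible on $V$, then $V\simeq X^+\oplus X^-$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Theorem \ref{split} to $X=V^\red$. The summand $B$ has finite length, so we may move its direct summands isomorphic to $\Theta$ into $S$. Theorem \ref{equiv} then gives the decomposition in (1). If $\mu\neq0$, then $\kappa\le\dim V_\mu$.

In any such decomposition, the first two summands are the submodules $X^\pm$ of $X$ defined in Section 3. Indeed, $M^\pm=0$ for a reduced uniformly bounded $M$, by Lemma \ref{above} and Corollary \ref{triv}, and $M^+\cap M^-=0$ for every reduced $M$. The quotient $X/(X^+\oplus X^-)$ is a direct sum of indecomposable modules of finite length. By the Krull--Schmidt--Azumaya theorem it determines $\kappa$ and $B_\alpha(E)$, and hence $E$. This proves (1).

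Part (2) follows from (1) and Lemma \ref{glue}. In (3) the module $V$ is reduced, and the given central element is invertible on each summand. The assertions therefore follow from Theorems \ref{closedform} and \ref{equiv}.
\end{proof}

A nontrivial irreducible module is reduced and has only one summand. So we recover the theorems of \cite{LZ} and \cite{SS}.

\begin{corollary}\label{irr}
A nontrivial irreducible weight $\LL$-module with a finite-dimensional weight space is a highest weight module, a lowest weight module, or some $V'(\alpha,\beta;F)$.
\end{corollary}

\begin{remark}
Theorem \ref{main} is sharp in the following respects.

(a) The finiteness hypothesis cannot be dropped. There are irreducible $\Vir$-modules with $\dim V_\lambda=\infty$ for all $\lambda\in\alpha+\Z$ \cite{CM}, and they are of none of the four types.

(b) The fourth summand is needed. An infinite direct sum of copies of $\Theta$ has $V_0=0$, but it is not uniformly bounded.

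(c) The passage to $V^\red$ is needed. Take the Verma modules of highest weight zero and of lowest weight zero, and form their fiber product over $\C$. It is generated by its one-dimensional zero weight space, so it is indecomposable. It is of none of the four types.

(d) The category $\mathcal H$ cannot be replaced by a list of normal forms. The objects of $\mathcal A$ with $\nu=0$ and $a_j=b_j=0$ for $j\ge2$ are just the pairs $(a_1,F)$ of commuting matrices with $F$ invertible. Their classification is already wild \cite{GP}. For wildness over $\Vir$, see \cite{G}.
\end{remark}

\begin{thebibliography}{MP3}

\bibitem[A]{A} E. Arbarello, C. De Concini, V. G. Kac and C. Procesi, Moduli spaces of curves and representation theory, \emph{Comm. Math. Phys.} 117 (1988), 1--36.

\bibitem[B]{B} Y. Billig, Jet modules, \emph{Canad. J. Math.} 59 (2007); arXiv:math/0412119.

\bibitem[BF]{BF} Y. Billig and V. Futorny, Classification of simple $W_n$-modules with finite-dimensional weight spaces, arXiv:1304.5458.

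\bibitem[CLW]{CLW} Y. Cai, R. L\"u and Y. Wang, Weight modules for map (super)algebra related to the Virasoro algebra, arXiv:2007.02582.

\bibitem[CM]{CM} C. H. Conley and C. Martin, A family of irreducible representations of the Witt Lie algebra with infinite-dimensional weight spaces, \emph{Compositio Math.} 128 (2001), 153--175.

\bibitem[G]{G} J. Germoni, On the classification of admissible representations of the Virasoro algebra, \emph{Lett. Math. Phys.} 55 (2001), 169--177.

\bibitem[GP]{GP} I. M. Gelfand and V. A. Ponomarev, Remarks on the classification of a pair of commuting linear transformations in a finite-dimensional space, \emph{Funct. Anal. Appl.} 3 (1969), 325--326.

\bibitem[LY]{LY} K. Ling and L. Yuan, Extensions of modules over the Heisenberg--Virasoro conformal algebra, \emph{Internat. J. Math.} 28 (2017).

\bibitem[LJ]{LJ} D. Liu and C. Jiang, Harish-Chandra modules over the twisted Heisenberg--Virasoro algebra, \emph{J. Math. Phys.} 49 (2008); arXiv:0801.2806.

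\bibitem[LiZ]{LiZ} G. Liu and Y. Zhao, A category equivalence on the Lie algebra of polynomial vector fields, arXiv:2312.10871.

\bibitem[LZ]{LZ} R. Lu and K. Zhao, Classification of irreducible weight modules over the twisted Heisenberg--Virasoro algebra, \emph{Commun. Contemp. Math.} 12 (2010), 183--205; arXiv:math/0510194.

\bibitem[M]{M} O. Mathieu, Classification of Harish-Chandra modules over the Virasoro Lie algebra, \emph{Invent. Math.} 107 (1992), 225--234.

\bibitem[MP1]{MP1} C. Martin and A. Piard, Nonbounded indecomposable admissible modules over the Virasoro algebra, \emph{Lett. Math. Phys.} 23 (1991), 319--324.

\bibitem[MP2]{MP2} C. Martin and A. Piard, Indecomposable modules over the Virasoro Lie algebra and a conjecture of V. Kac, \emph{Comm. Math. Phys.} 137 (1991), 109--132.

\bibitem[MP3]{MP3} C. Martin and A. Piard, Classification of the indecomposable bounded admissible modules over the Virasoro Lie algebra with weightspaces of dimension not exceeding two, \emph{Comm. Math. Phys.} 150 (1992), 465--493.

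\bibitem[MZ]{MZ} V. Mazorchuk and K. Zhao, Classification of simple weight Virasoro modules with a finite-dimensional weight space, \emph{J. Algebra} 307 (2007), 209--214.

\bibitem[SS]{SS} R. Shen and Y. Su, Classification of irreducible weight modules with a finite dimensional weight space over twisted Heisenberg--Virasoro algebra, \emph{Acta Math. Sin. (Engl. Ser.)} 23 (2007), 189--192; arXiv:math/0512209.

\bibitem[XL]{XL} Y. Xue and R. L\"u, Classification of simple bounded weight modules of the Lie algebra of vector fields on $\C^n$, \emph{Israel J. Math.} 253 (2023); numbering as in arXiv:2001.04204.

\end{thebibliography}

\end{document}
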